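\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\Rec}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title[Chaotic composition operators]{Chaotic composition operators and the geometry of holomorphic iteration in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

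\begin{document}

\begin{abstract}
We determine the holomorphic self-maps of the disc whose composition operators are chaotic, or frequently hypercyclic, on a Hardy or weighted Bergman space. No regularity of the map is assumed. The two properties are equivalent to each other, to the existence of a mixing invariant measure with full support, and to one condition on the hyperbolic distance of the Koenigs domain. In particular, they do not depend on the space. For univalent maps without fixed points we also decide when the operator has any non-trivial invariant probability measure. When orbits converge non-tangentially, such a measure forces the divergence rate of the map to be at least of order $\sqrt n$, and this is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the Denjoy--Wolff Theorem, the iterates $f^n$ of a holomorphic map $f\colon\D\to\D$ without fixed points converge to a point $\tau$ of the unit circle. Such a map is called \emph{non-elliptic}. Christodoulou and Zarvalis \cite{CZ} recently compared its orbits with the trajectories of a semigroup, and obtained lower bounds for the \emph{divergence rate}
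\[
d_n=d_\D(0,f^n(0)),
\]
where $d_\D$ is the hyperbolic distance. As an application they estimated the norms of the powers of the composition operator $C_fF=F\circ f$. These norms, however, say little about the orbits of $C_f$. In this article we find the features of the iteration of $f$ that govern the recurrence of those orbits.

Throughout, $X$ is a Hardy space $H^p$ or a weighted Bergman space $A^p_\alpha$ of the disc, with $1\le p<\infty$ and $\alpha>-1$. An operator on $X$ is \emph{hypercyclic} if it has a dense orbit, and \emph{chaotic} if it also has a dense set of periodic points. It is \emph{frequently hypercyclic} if a single orbit visits every non-empty open set along a set of times of positive lower density \cite{BG}. In general neither of the last two properties implies the other, even on Hilbert space \cite{BaG,Me}. A theorem of Bayart and Ruzsa \cite{BR} says that they coincide for weighted shifts on $\ell^p$; see also \cite{BMPP}.

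The dynamics of $C_f$ on $H^2$ was first studied systematically by Bourdon and Shapiro \cite{BS}. They treated the hypercyclicity of linear fractional symbols, and transferred their results to maps that are smooth enough at $\tau$. Chaos for linear fractional symbols was settled in \cite{Ho,Ta}, and their frequent hypercyclicity is studied in \cite{BG,Ba}. For arbitrary symbols, cyclicity and hypercyclicity are understood on the Fr\'echet space of all holomorphic functions (see \cite{CO} and its references), where no growth restriction is present. To our knowledge, no characterisation of chaos or of frequent hypercyclicity for arbitrary symbols has been given on any of the spaces $X$.

To state ours, suppose that $f$ is univalent and non-elliptic. It has a univalent \emph{Koenigs function} $h$, with $h\circ f=h+1$ and $h(0)=0$. The \emph{Koenigs domain} $\Omega=h(\D)$ satisfies $\Omega+1\subseteq\Omega$, and $\Ot=\bigcup_{n\ge0}(\Omega-n)$ is a horizontal strip, a horizontal half-plane or $\C$ \cite{Co,Ab}. Put
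\[
\rho(w)=d_\Omega(0,w)\quad\text{on }\Omega,\qquad \rho=+\infty\quad\text{off }\Omega,\qquad \rho_*(w)=\min_{n\in\Z}\rho(w+n)\quad\text{on }\Ot .
\]
Thus $\rho_*(w)$ is the hyperbolic distance from the base point to the full orbit of $w$. Let $\mathcal S$ be the family of subharmonic functions $s$ on $\Ot$ such that $s\le\rho$ and $s-\rho_*$ is bounded above, and let
\[
\Lambda(w)=\sup_{s\in\mathcal S}s(w),\qquad w\in\Ot .
\]

\begin{main}\label{thm:A}
Let $f\colon\D\to\D$ be holomorphic and not conjugate to a rotation. The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $C_f$ is chaotic on $X$.
\item $C_f$ is frequently hypercyclic on $X$.
\item $C_f$ preserves a strongly mixing Borel probability measure on $X$ with full support.
\item The eigenvectors of $C_f$ with unimodular eigenvalues span a dense subspace of $X$.
\item Every non-empty open subset of $X$ is visited by some orbit of $C_f$ along a set of times of positive upper Banach density.
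\item $f$ is univalent and non-elliptic, and $\Lambda=+\infty$ at every point of $\partial\Omega\cap\Ot$.
\end{enumerate}
In particular, none of these properties depends on the choice of $X$.
\end{main}

The identity counts as a rotation here. Rotations satisfy (d) and (e) but are not hypercyclic, so the theorem decides (a) and (b) for every symbol. Condition (e) is very weak. For instance, it holds as soon as there is an invariant probability measure with full support. In Hilbert space, such a measure yields eigenvectors if it has a finite second moment \cite{Fl}; we need no moment assumption.

Our second result decides when there is any non-trivial recurrence. We call $\Omega$ \emph{narrow below} if there is a constant $C$ with
\[
-\Im w\le C(1+\rho(w)),\qquad\text{for all }w\in\Omega,
\]
and \emph{narrow above} if the same holds for $\Im w$. We call it \emph{narrow} if at least one of the two holds. This is automatic when $\Ot\ne\C$, so it is a restriction only for parabolic maps of zero hyperbolic step.

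\begin{main}\label{thm:B}
Let $f\colon\D\to\D$ be univalent and non-elliptic. The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $C_f$ preserves a Borel probability measure on $X$ that is not carried by the constant functions.
\item $C_f$ has a unimodular eigenvalue other than $1$ on $X$.
\item $\Omega$ is narrow.
\end{enumerate}
\end{main}

Eigenfunctions of the form $e^{\lambda h}$ and their completeness have been studied for semigroups in \cite{Be,BGY,GG}, and the link between (b) and (c) is in the spirit of the description of Hardy numbers by hyperbolic distance in \cite{Ka}. The main point of Theorem \ref{thm:B} is that (a) implies the other two conditions.

For a large class of domains, the extremal problem in Theorem \ref{thm:A} reduces to narrowness.

\begin{main}\label{thm:C}
Let $f\colon\D\to\D$ be univalent and non-elliptic. Suppose that $\Omega$ is a Jordan domain of the Riemann sphere and lies in some half-plane. Then the conditions of Theorem \ref{thm:A} hold if and only if $\Omega$ is narrow.
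\end{main}

Narrowness is a statement about the rate of convergence to $\tau$. Write $\sigma_n=d_\D(f^n(0),f^{n+1}(0))$ for the hyperbolic steps of the orbit.

\begin{cor}\label{cor:rates}
Let $f\colon\D\to\D$ be univalent and non-elliptic.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\Omega$ is narrow, then $\inf_{n\ge1}d_n\sigma_n>0$.
\item If $\Omega$ is narrow and the orbits of $f$ converge non-tangentially, then $d_n\ge c\sqrt n$ for some $c>0$ and all $n$.
\item If $f$ is the time-one map of a semigroup in $\D$ and its orbits converge non-tangentially, then the converse of {\rm(a)} holds.
\end{enumerate}
\end{cor}

Since $\log\|C_f^n\|_X$ is comparable to $d_n$ for large $n$ (see \cite[Section 9]{CZ}), part (b) shows that chaos forces $\|C_f^n\|_X\ge e^{c\sqrt n}$ when convergence is non-tangential. The next result shows that this is sharp. It also shows that hypercyclicity cannot be added to the list in Theorem \ref{thm:A}, although it can for linear fractional symbols on $H^2$.

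\begin{cor}\label{cor:examples}
\begin{enumerate}[label=\rm(\alph*)]
\item Let $0<\beta<1$, and let $f$ be a univalent map with Koenigs domain $\{x+iy: x>-1,\ |y|<(1+x)^\beta\}$. Then $d_n\asymp n^{1-\beta}$, and $C_f$ is chaotic on $X$ if and only if $\beta\le\frac12$.
\item There is a topologically mixing composition operator on $H^2$ all of whose invariant probability measures are carried by the constants.
\end{enumerate}
\end{cor}

We briefly describe the proof of Theorem \ref{thm:A}. As in \cite{BR,GL}, recurrence with positive density gives a stationary set of return times. The corresponding holomorphic function can be extremely large in the gaps of this set, and averaging cannot control it. We observe that the gaps are almost surely short in the sense of Beurling and Malliavin. Their multiplier theorem then removes the growth, at a cost which a narrow domain can afford. In the other direction we turn subharmonic functions into holomorphic ones by H\"ormander's theorem, a method used for weighted approximation by Taylor \cite{Tay}. We apply it to derivatives, in order to pass from area integrals to Hardy norms, as in \cite{Bo}.

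\subsection*{Structure of the article}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:geometry} contains the estimates on Koenigs domains. In Section \ref{sec:nec} we derive the geometric conditions from recurrence. Section \ref{sec:suff} proves the converse and completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}. Theorem \ref{thm:C} and the corollaries are proved in Section \ref{sec:rates}.

\section{Preliminaries}\label{sec:prelim}

We write $T=C_f$, $w=x+iy$ and $y^-=\max\{-y,0\}$. Area measure is $dA$, and $m$ is normalised length on $\partial\D$. The hyperbolic metric of $\D$ is $|dz|/(1-|z|^2)$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Function spaces}
The operator $T$ is bounded on $X$. The inclusions $H^q\subseteq H^p\subseteq X$, for $p\le q<\infty$, are continuous and have dense range. There are constants $C_0,K>0$, depending on $X$, such that
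\begin{equation}\label{eq:growth}
|F(z)|\le C_0\|F\|_X\,e^{Kd_\D(0,z)},\qquad F\in X,\ z\in\D .
\end{equation}
A sequence that is bounded in $H^q$ and whose boundary values converge almost everywhere converges in $H^p$, for $p<q$. Univalent functions belong to $H^p$ for all $p<\frac12$ \cite[Theorem 3.16]{Du}.

For $\gamma>0$ and $F=\sum a_kz^k$ put
\[
[F]_\gamma^2=\int_\D|F'(z)|^2e^{-2\gamma d_\D(0,z)}\,dA(z)\asymp\sum_{k\ge1}k^{1-\gamma}|a_k|^2 .
\]
Then
\begin{equation}\label{eq:embed}
\|F-F(0)\|_{H^2}\le C[F]_1,\qquad \|F-F(0)\|_{H^q}\le C_q[F]_{1/q}\quad(2<q<\infty).
\end{equation}
The second estimate follows from the inequalities of Hausdorff--Young and H\"older, since $\sum k^{-(q-1)/(q-2)}<\infty$.

\begin{lm}\label{lm:poly}
Let $f$ be non-elliptic and $1\le q<\infty$. The polynomials $P$ with $P(\tau)=0$ are dense in $H^q$ and satisfy $\|T^nP\|_{H^q}\to0$. The functions $(T-I)P$, with $P$ an arbitrary polynomial, are dense in $H^q$.
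\end{lm}

\begin{proof}
Any polynomial $P$ is the limit in $H^q$ of $P\cdot\big(1-((1+\bar\tau z)/2)^k\big)$ as $k\to\infty$. Next, $\|f^n-\tau\|_{H^2}^2\le2-2\Re(\bar\tau f^n(0))\to0$. As $f^n$ is bounded, $f^n\to\tau$ in $H^q$. If $P(\tau)=0$, then $|T^nP|\le C|f^n-\tau|$, so $T^nP\to0$. Hence $P=\lim(I-T^n)P$ lies in the closure of the range of $T-I$, and the last claim follows.
\end{proof}

\subsection{Linear dynamics}
A set $A\subseteq\N$ has \emph{positive upper Banach density} if, for some $c>0$, there are arbitrarily long intervals $J\subseteq\N$ with $\#(A\cap J)\ge c\,\#J$. Let $\Rec$ be the set of $Q\in X$ with the following property: for every $\eta>0$ there is $F\in X$ such that $\{n:\|T^nF-Q\|_X<\eta\}$ has positive upper Banach density. Condition (e) of Theorem \ref{thm:A} says that $\Rec=X$.

The set $\Rec$ is closed, and it is invariant under the addition of constants. It contains the support of every invariant probability measure, by Birkhoff's Ergodic Theorem. It also contains every finite sum of eigenvectors with unimodular eigenvalues, because the orbit of such a sum returns to each of its neighbourhoods with bounded gaps.

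We use the Frequent Hypercyclicity Criterion in the following form; see \cite[Theorem 9.9 and Proposition 9.11]{GP} and \cite{MP}.

\begin{theorem}[\cite{BG,BGE,MP}]\label{thm:FHC}
Suppose that there are a dense set $X_0\subseteq X$ and a map $S\colon X_0\to X_0$ such that, for every $G\in X_0$, we have $TSG=G$ and the series $\sum_{n\ge0}T^nG$ and $\sum_{n\ge0}S^nG$ converge unconditionally. Then $T$ is chaotic and frequently hypercyclic, and it preserves a strongly mixing Borel probability measure with full support.
\end{theorem}

\subsection{Two existence theorems}

\begin{theorem}[H\"ormander]\label{thm:Hormander}
Let $s$ be a continuous subharmonic function on a domain $D\subseteq\C$, and let $\beta\in C_c^\infty(D)$. Suppose that $s$ is smooth, with $s_{w\bar w}>0$, near the support of $\beta$. Then there is a smooth function $b$ on $D$ with $b_{\bar w}=\beta$ and
\[
\int_D|b|^2e^{-s}\,dA\le\int_D\frac{|\beta|^2}{s_{w\bar w}}\,e^{-s}\,dA .
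\]
\end{theorem}

For smooth, strictly subharmonic $s$ see \cite[Section 4.2]{Hor}. The stated form follows on applying that case, along an exhaustion of $D$, to mollifications of $s$ plus $|w|^2/j$, and taking a weak limit.

\begin{theorem}[Beurling--Malliavin \cite{BM}; see also \cite{MNH}]\label{thm:BM}
Let $\varpi\colon\R\to[0,\infty)$ be Lipschitz, with $\int_\R\varpi(x)(1+x^2)^{-1}dx<\infty$. Then there is an entire function $M\not\equiv0$, of exponential type at most $1$, with $|M|\le e^{-\varpi}$ on $\R$.
\end{theorem}

For such an $M$, the Poisson inequality in the upper and lower half-planes gives
\begin{equation}\label{eq:Poisson}
\log|M(x+iy)|\le|y|-\frac1\pi\int_\R\frac{|y|\,\varpi(t)}{(x-t)^2+y^2}\,dt,\qquad y\ne0 .
\end{equation}

\section{Hyperbolic geometry of Koenigs domains}\label{sec:geometry}

From now on, unless stated otherwise, $f$ is univalent and non-elliptic. We identify a function $F$ on $\D$ with the function $F\circ h^{-1}$ on $\Omega$. Then $TF(w)=F(w+1)$, the exponent in \eqref{eq:growth} becomes $K\rho(w)$, and
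\[
[F]_\gamma^2=\int_\Omega|F'|^2e^{-2\gamma\rho}\,dA .
\]
Replacing $f$ by $\overline{f(\bar z)}$ reflects $\Omega$ in the real axis and preserves all the properties under study. So a narrow domain may always be assumed to be narrow below. In that case we fix $C_1$ such that
\begin{equation}\label{eq:narrow}
y^-\le C_1(1+\rho_*(w))\le C_1(1+\rho(w)),\qquad w\in\Ot .
\end{equation}

\subsection{Distance estimates}
Let $\delta(w)=\operatorname{dist}(w,\partial\Omega)$. The density of the hyperbolic metric of $\Omega$ lies between $1/(4\delta)$ and $1/\delta$. Also $\delta(w+1)\ge\delta(w)$, and translation by $1$ does not increase $d_\Omega$. Hence
\begin{equation}\label{eq:sub}
\rho(n)=d_n\le nd_1,\qquad \rho(w+n)\le\rho(w)+d_n\qquad(n\ge0).
\end{equation}
The function $\rho\colon\C\to[0,\infty]$ is continuous and has compact sublevel sets. So $\rho_*$ is locally a minimum of finitely many translates of $\rho$. It is therefore continuous, finite and $1$-periodic on $\Ot$. We set $\kappa=11+4d_1$.

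The first lemma says that, up to a constant factor, no route to infinity is shorter than the orbit.

\begin{lm}\label{lm:cheap}
If $\zeta\in\Omega$ and $n$ is an integer with $0\le n\le|\zeta|$, then $d_n\le(\kappa-1)\rho(\zeta)$.
\end{lm}

\begin{proof}
Assume $n\ge1$ and put $\ell=\rho(\zeta)$. The geodesic from $0$ to $\zeta$ has Euclidean length at least $n$, so it contains a point $a$ with $\delta(a)\ge n/(4\ell)$. If $\delta(a)<1$, then $d_n\le nd_1\le4d_1\ell$. Otherwise $\delta\ge\delta(a)/2$ on the segment $[a,a+n]$, so $d_\Omega(a,a+n)\le2n/\delta(a)\le8\ell$. Since $d_\Omega(a+n,n)\le d_\Omega(a,0)\le\ell$, the triangle inequality gives $d_n\le10\ell$.
\end{proof}

\begin{lm}\label{lm:Liouville}
Suppose that $\Omega$ is not narrow, so that $\Ot=\C$. Let $\epsilon\ge0$, and let $s$ be subharmonic on $\C$ with $s\le C\rho_*+\epsilon|y|+C$. Then $s-\epsilon|y|$ is bounded above.
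\end{lm}

\begin{proof}
The function $\rho_*$ is bounded on every horizontal strip. By the three lines theorem, $\mu(y)=\sup_xs(x+iy)$ is convex. Since $\Omega$ is not narrow above, there are $w_j\in\Omega$ with $y_j/(1+\rho(w_j))\to\infty$, where $y_j=\Im w_j$. The geodesic from $0$ to $w_j$ has a subarc of Euclidean length at least $y_j/2$ in $\{y\ge y_j/2\}$. For large $j$, this subarc contains a point $a_j$ with $\delta(a_j)\ge y_j/(8\rho(w_j))\ge2$. Then $\rho\le\rho(w_j)+1$ on $[a_j,a_j+1]$, so $\rho_*\le\rho(w_j)+1$ on the horizontal line through $a_j$. Thus $\liminf_{y\to+\infty}\mu(y)/y\le\epsilon$, and convexity gives $\mu(y)\le\mu(0)+\epsilon y$ for $y\ge0$. The case $y\le0$ is symmetric.
\end{proof}

\begin{lm}\label{lm:exp}
If $\Omega$ is narrow below, there is $c_0>0$ such that
\[
\sup_{r<1}\int_{\partial\D}\exp\big(c_0(\Im h(r\zeta))^-\big)\,dm(\zeta)<\infty .
\]
In particular, $e^{i\lambda w}\in H^q$ whenever $0\le\lambda\le c_0/q$.
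\end{lm}

\begin{proof}
Let $Y$ be large and $R=e^{Y/(2C_1)}$. Since $h\in H^{1/4}$, the set where $|h(r\zeta)|>R$ has measure at most $CR^{-1/4}$. Take a smooth $\theta\ge0$ that equals $1$ on $\{|w|\le R,\ y\le-Y\}$, is supported in $\{|w|\le R+1,\ y\le1-Y\}$, and has $|\Delta\theta|$ bounded by an absolute constant. By \eqref{eq:narrow}, at points of $\Omega$ in its support we have $\log(1/|h^{-1}|)=\log\coth\rho\le Ce^{-2Y/C_1}$. Green's formula gives
\[
\int_{\partial\D}\theta(h(r\zeta))\,dm=\frac1{2\pi}\int_{h(r\D)}\Delta\theta\,\log\frac{r}{|h^{-1}|}\,dA\le CR^2e^{-2Y/C_1}.
\]
Hence $m\{\Im h(r\zeta)\le-Y\}\le Ce^{-Y/(8C_1)}$, uniformly in $r$.
\end{proof}

\subsection{The extremal function}
For $t>0$ let $\rho_t=\min\{\rho,\rho_*+t\}$, which is continuous, finite and non-negative on $\Ot$. Let $\Lambda_t$ be its largest subharmonic minorant. This exists because the upper regularisation of the supremum of all subharmonic minorants is again a minorant. Clearly $\Lambda_t\ge0$, $\Lambda_t\in\mathcal S$, and $\Lambda_t$ increases to $\Lambda$ as $t\to\infty$.

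By Poisson modification, $\Lambda_t$ is harmonic on the open set $\{\Lambda_t<\rho_t\}$. So its Riesz measure is carried by the closed set on which it equals the continuous function $\rho_t$. By the continuity principle \cite[Theorem 3.1.3]{Ra}, $\Lambda_t$ is continuous.

\begin{lm}\label{lm:Harnack}
If $a\in\partial\Omega\cap\Ot$ and $\Lambda(a)<\infty$, then $\Lambda$ is bounded near $a$.
\end{lm}

\begin{proof}
Put $L=2\Lambda(a)+1$. Choose a closed disc $B\subseteq\Ot$, with centre $a$ and radius $r$, on which $\rho>L$. Let $t>L$, so that $\rho_t>L$ on $B$. We claim that $\Lambda_t(w)<L$ for $|w-a|\le r/10$.

Otherwise, by the maximum principle, the compact set $Z=\{w\in B:\Lambda_t(w)\ge L\}$ meets every circle about $a$ with radius in $[r/10,r]$. The function $\Lambda_t$ is non-negative, and harmonic in the interior of $B$ away from $Z$. Beurling's projection theorem \cite[Section III.9]{GM} gives
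\[
\Lambda_t(a)\ge L\cdot\tfrac2\pi\arcsin\tfrac9{11}>L/2>\Lambda(a),
\]
a contradiction.
\end{proof}

\section{From recurrence to geometry}\label{sec:nec}

Let $E\subseteq\Z$ contain $0$ and be unbounded in both directions. List it as $\dots<e_{-1}<e_0=0<e_1<\cdots$ and put $\ell_j=e_{j+1}-e_j$. We say that $E$ is \emph{regular} if $E\cap\N$ has positive lower density and
\begin{equation}\label{eq:short}
\sum_{j\in\Z}\frac{\ell_j^2}{1+e_j^2}<\infty .
\end{equation}

\begin{lm}\label{lm:gaps}
Let $A\subseteq\N$ have positive upper Banach density. Then there are a regular set $E$ and integers $n_k\to\infty$ such that, for each $e\in E$, we have $n_k+e\in A$ for all large $k$.
\end{lm}

\begin{proof}
Choose intervals $J_i\subseteq\N$ whose lengths and left endpoints tend to infinity, with $\#(A\cap J_i)\ge c\,\#J_i$. Identify subsets of $\Z$ with points of the compact space $\{0,1\}^\Z$. Let $\mathbb P$ be a weak limit point of the distributions of $A-n$, with $n$ uniform in $J_i$. Then $\mathbb P$ is shift invariant and $\mathbb P(0\in E)\ge c$. Every $E$ in its support is a limit of sets $A-n_k$ with $n_k\to\infty$. By the theorems of Poincar\'e and Birkhoff, almost every $E$ containing $0$ is unbounded in both directions and has positive density in $\N$.

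Let $p_\ell$ be the probability that $0$ and $\ell$ are consecutive elements of $E$. The events ``$-i$ and $\ell-i$ are consecutive in $E$'', for $0\le i<\ell$ and $\ell\ge1$, are pairwise disjoint. So $\sum_\ell\ell p_\ell\le1$. Summing over the pairs $e,e+\ell$ of consecutive elements of $E$, we get
\[
\mathbb E\sum\frac{\ell^2}{\ell^2+e^2}=\sum_{\ell\ge1}p_\ell\sum_{e\in\Z}\frac{\ell^2}{\ell^2+e^2}\le4\sum_{\ell\ge1}\ell p_\ell\le4 .
\]
So the sum on the left is almost surely finite. Then $\ell<|e|$ for all but finitely many of its terms, and \eqref{eq:short} follows.
\end{proof}

The next lemma is the key step. It converts a bound along $E$ into a bound along all of $\Z$, with a factor $\kappa$ that does not depend on $E$.

\begin{lm}\label{lm:tame}
Let $E$ be regular. There is an entire function $M\not\equiv0$ such that $v=\log|M|$ satisfies $v\le|y|$ and has the following property. Suppose that $u(w)\le\rho(w-e)$ for all $w\in\Ot$ and $e\in E$. Then for every $\epsilon>0$ there is a constant $C_\epsilon$ with
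\begin{equation}\label{eq:tame}
u+\epsilon v\le\kappa\rho_*+\epsilon|y|+C_\epsilon\qquad\text{on }\Ot .
\end{equation}
\end{lm}

\begin{proof}
Choose $\lambda_j\ge2$, tending to infinity as $|j|\to\infty$, so slowly that the numbers $L_j=\lambda_j\ell_j$ satisfy $\sum L_j^2/(1+e_j^2)<\infty$. In particular $L_j/|e_j|\to0$. Define
\[
\varpi(x)=\sup_j\,\max\{2L_j-|x-e_j|,\,0\}.
\]
The supremum is locally finite, so $\varpi$ is $1$-Lipschitz. For all but finitely many $j$, the $j$-th function has integral at most $16L_j^2/(1+e_j^2)$ against $dx/(1+x^2)$. So Theorem \ref{thm:BM} provides a multiplier $M$, and $v\le|y|$ by \eqref{eq:Poisson}.

We have $\varpi\ge L_j$ on $[e_j-L_j,e_j+L_j]$. Seen from a non-real point of the disc that has this interval as a diameter, the interval has harmonic measure at least $\frac12$ in the corresponding half-plane. So \eqref{eq:Poisson} gives
\begin{equation}\label{eq:dip}
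v(w)\le|y|-L_j/2,\qquad\text{for }|w-e_j|\le L_j .
\end{equation}

Now fix $w\in\Ot$ and choose $n\in\Z$ so that $\zeta=w-n$ satisfies $\rho(\zeta)=\rho_*(w)$. Let $e_j\le n<e_{j+1}$ and $k=n-e_j$, so that $0\le k<\ell_j$. By \eqref{eq:sub},
\[
u(w)\le\rho(\zeta+k)\le\rho_*(w)+d_k .
\]
If $|\zeta|\ge k$, Lemma \ref{lm:cheap} gives $u(w)\le\kappa\rho_*(w)$, and \eqref{eq:tame} follows from $v\le|y|$. If $|\zeta|<k$, then $|w-e_j|<2\ell_j\le L_j$. By \eqref{eq:sub} and \eqref{eq:dip},
\[
u(w)+\epsilon v(w)\le\rho_*(w)+\epsilon|y|+\ell_j\big(d_1-\epsilon\lambda_j/2\big).
\]
The last term is positive for only finitely many $j$.
\end{proof}

\begin{lm}\label{lm:limit}
Let $Q\in\Rec$ and $0<\eta<1$. There are a regular set $E$ and a holomorphic function $G$ on $\Ot$ such that
\begin{equation}\label{eq:G}
|G(w+e)-Q(w)|\le C_0\eta\,e^{K\rho(w)},\qquad w\in\Omega,\ e\in E .
\end{equation}
Consequently, the function
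\begin{equation}\label{eq:u}
u=\frac1K\log\frac{|G|}{C_0(1+\|Q\|_X)}
\end{equation}
satisfies the hypothesis of Lemma \ref{lm:tame}.
\end{lm}

\begin{proof}
Choose $F\in X$ so that $A=\{n:\|T^nF-Q\|_X<\eta\}$ has positive upper Banach density, and take $E$ and $n_k$ from Lemma \ref{lm:gaps}. The function $G_k(w)=F(w+n_k)$ is holomorphic on $\Omega-n_k$. For each $e\in E$ it satisfies \eqref{eq:G} once $k$ is large, by \eqref{eq:growth}. The domains $\Omega+e$ increase to $\Ot$ as $e\to-\infty$ in $E$. By Montel's Theorem, a subsequence of $G_k$ converges locally uniformly on $\Ot$ to the required $G$. The last assertion follows from \eqref{eq:G} and from \eqref{eq:growth} applied to $Q$.
\end{proof}

\begin{prop}\label{prop:narrow}
If $\Rec$ contains a non-constant function, then $\Omega$ is narrow.
\end{prop}

\begin{proof}
Let $Q\in\Rec$ be non-constant. We may assume that $Q(0)=0$. Apply Lemma \ref{lm:limit} with $\eta$ so small that, by Rouch\'e's Theorem, $G\not\equiv0$ and $G$ has a zero within distance $\frac13$ of each $e\in E$.

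Suppose that $\Omega$ is not narrow. Then $G$ is entire. With $u$ as in \eqref{eq:u}, Lemmas \ref{lm:tame} and \ref{lm:Liouville} show that $u+\epsilon v-\epsilon|y|$ is bounded above, for every $\epsilon>0$. The mean of $v$ over the circle $|w|=r$ increases with $r$, so it is bounded below for $r\ge1$. Hence the mean of $\log|G|$ over this circle is at most $o(r)$. By Jensen's formula, $G$ has $o(r)$ zeros in $\{|w|<r\}$. This contradicts the positive lower density of $E\cap\N$.
\end{proof}

\begin{prop}\label{prop:nec}
If $\Rec=X$, then $\Lambda=+\infty$ on $\partial\Omega\cap\Ot$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:narrow} we may assume \eqref{eq:narrow}. Suppose that $\Lambda(a)<\infty$ for some $a\in\partial\Omega\cap\Ot$. By Lemma \ref{lm:Harnack}, there are a constant $L$ and an open disc $B\subseteq\Ot$ about $a$ on which $\Lambda\le L$. Choose points $w_j\in\Omega$ tending to $a$ so fast that $\sum(1-|h^{-1}(w_j)|)<\infty$, and let $Q$ be the Blaschke product with these zeros.

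For small $\eta$, let $G=G_\eta\not\equiv0$ and $u$ be given by Lemma \ref{lm:limit}, and $v$ by Lemma \ref{lm:tame}. For $0<\epsilon<1$ consider the subharmonic function $s=u+\epsilon(v-y)$. We have $|y|-y=2y^-$, and $u\le\rho$ because $0\in E$. So \eqref{eq:narrow} and \eqref{eq:tame} give
\[
s\le(1+2C_1)\rho+2C_1,\qquad s\le(\kappa+2C_1)\rho_*+2C_1+C_\epsilon .
\]
Thus $(s-2C_1)/(\kappa+2C_1)\in\mathcal S$, and therefore
\[
s\le(\kappa+2C_1)L+2C_1\qquad\text{on }B .
\]
Letting $\epsilon\to0$, we get the same bound for $u$ away from the zeros of $M$, and hence on all of $B$. This bound does not depend on $\eta$, so the functions $G_\eta$ are uniformly bounded on $B$.

By \eqref{eq:G}, $G_\eta\to Q$ on $\Omega$ as $\eta\to0$. Montel's Theorem gives a holomorphic function on $B$ that equals $Q$ on $B\cap\Omega$. Its zeros accumulate at $a$, so it vanishes identically. Hence $Q\equiv0$, a contradiction.
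\end{proof}

\section{From geometry to chaos}\label{sec:suff}

In the next two propositions we assume that $\Lambda=+\infty$ on $\partial\Omega\cap\Ot$. If $F$ is holomorphic on $\Ot$ and $n\in\Z$, we write $F_n$ for the restriction of $F(\cdot+n)$ to $\Omega$.

\begin{prop}\label{prop:bounded}
Let $2<q<\infty$. The holomorphic functions $F$ on $\Ot$ with $\sup_{n\in\Z}\|F_n\|_{H^q}<\infty$ are dense in $H^q$.
\end{prop}

\begin{proof}
Put $\gamma=1/q$ and $\varphi=h^{-1}$. Fix a polynomial $P$ on $\D$ and a number $r\in(\frac12,1)$. Constants denoted by $C$ do not depend on $r$. By Lemma \ref{lm:poly}, it is enough to find a function $F$ as in the statement with $\|F-(T-I)P\|_{H^q}\le C(1-r)^{1/4}$.

\emph{Step 1: the weight.} Let $\psi(z)=-(1-|z|^2)^{1/2}$. Then
\[
-1\le\psi<0,\qquad \psi_{z\bar z}\ge\tfrac14(1-|z|^2)^{-3/2}.
\]
Let $Z=h(\{|z|\le(1+r)/2\})$, and choose $\epsilon\in(0,2\gamma]$ with $\epsilon\rho\le\frac12$ on $Z$. The sets
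\[
O_t=\{a\in\partial\Omega\cap\Ot:\ \epsilon\Lambda_t(a)<4\}
\]
are relatively open in $\partial\Omega$. By hypothesis they decrease to the empty set as $t\to\infty$. Let $\omega_t$ be the harmonic measure of $O_t$ in $\Omega$. By Harnack's inequality we can fix $t$ so large that $\omega_t<\frac16$ on $Z$. Define
\[
s=\begin{cases}\max\{\psi\circ\varphi-3\omega_t,\ \epsilon\Lambda_t-2\}&\text{on }\Omega,\\ \epsilon\Lambda_t-2&\text{on }\Ot\setminus\Omega .\end{cases}
\]

Let $a\in\partial\Omega\cap\Ot$. If $a\in O_t$, then $\omega_t\to1$ at $a$, because $\Omega$ is simply connected and hence regular for the Dirichlet problem. So the first entry of the maximum has upper limit at most $-3$ at $a$, while the second is at least $-2$. If $a\notin O_t$, the first entry is negative and the second tends to a value at least $2$. In both cases $s=\epsilon\Lambda_t-2$ near $a$. Thus $s$ is continuous and subharmonic on $\Ot$. Moreover,
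\begin{equation}\label{eq:weight}
-2\le s\le2\gamma\rho_t\quad\text{on }\Ot,\qquad s=\psi\circ\varphi-3\omega_t\quad\text{on }Z ,
\end{equation}
the last equality because $\epsilon\Lambda_t-2\le-\frac32<\psi\circ\varphi-3\omega_t$ on $Z$.

\emph{Step 2: the derivative.} Take a smooth $\chi\colon\D\to[0,1]$ that equals $1$ on $\{|z|\le r\}$, is supported in $\{|z|<(1+r)/2\}$, and satisfies $|\nabla\chi|\le C/(1-r)$. Let $V_0=\big((\chi P')\circ\varphi\big)\varphi'$ on $\Omega$, and $V_0=0$ elsewhere. Apply Theorem \ref{thm:Hormander} on $\Ot$ with $\beta=(V_0)_{\bar w}$. On the support of $\beta$ we have
\[
|\beta|=\big(|\chi_{\bar z}P'|\circ\varphi\big)|\varphi'|^2,\qquad s_{w\bar w}=(\psi_{z\bar z}\circ\varphi)|\varphi'|^2 .
\]
By \eqref{eq:weight} and a change of variables, the solution $b$ satisfies
\begin{equation}\label{eq:b}
\int_{\Ot}|b|^2e^{-2\gamma\rho_t}\,dA\le4e^2\int_\D|\chi_{\bar z}P'|^2(1-|z|^2)^{3/2}\,dA\le C(1-r)^{1/2}.
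\end{equation}
The function $V=V_0-b$ is holomorphic on the simply connected domain $\Ot$. Let $W$ be a primitive of $V$.

\emph{Step 3: the estimates.} Since $\rho_t\le\rho$, \eqref{eq:b} gives
\[
[W-P]_\gamma\le\Big(\int_\Omega|b|^2e^{-2\gamma\rho}\,dA\Big)^{1/2}+\Big(\int_{r<|z|<1}|P'|^2\,dA\Big)^{1/2}\le C(1-r)^{1/4}.
\]
Since $\rho_t\le\rho_*+t$, it also gives, for all $n\in\Z$,
\[
[W_n]_\gamma^2=\int_{\Omega+n}|V(w)|^2e^{-2\gamma\rho(w-n)}\,dA\le\int_{\Ot}|V|^2e^{-2\gamma\rho_*}\,dA<\infty .
\]
The operator $T-I$ is bounded on $H^q$ and annihilates constants. So \eqref{eq:embed} yields $\|(T-I)\Phi\|_{H^q}\le C[\Phi]_\gamma$ for every $\Phi$. The function $F(w)=W(w+1)-W(w)$ satisfies $F_n=(T-I)W_n$, and therefore has the required properties.
\end{proof}

\begin{prop}\label{prop:uncond}
Let $X_0$ be the set of holomorphic functions $G$ on $\Ot$ such that every $G_n$ belongs to $X$ and $\sum_{n\in\Z}G_n$ converges unconditionally in $X$. Then $X_0$ is dense in $X$.
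\end{prop}

\begin{proof}
First, $\Omega$ is narrow. Otherwise $\Ot=\C$, and by Lemma \ref{lm:Liouville} every $s\in\mathcal S$ is bounded above, hence constant. As $s(0)\le0$, this gives $\Lambda=0$, contrary to our hypothesis. So we may assume that $\Omega$ is narrow below. It suffices to treat $X=H^p$.

Put $q=32p$ and $\eta=1/(8p)$, and let $F$ be as in Proposition \ref{prop:bounded}. For $0<\epsilon\le c_0/(6p)$, with $c_0$ from Lemma \ref{lm:exp}, let
\[
k_\epsilon(w)=\Big(\int_0^1e^{i\epsilon tw}\,dt\Big)^2,\qquad G=k_\epsilon F .
\]
Then
\[
|k_\epsilon(w)|\le e^{2\epsilon y^-},\qquad |k_\epsilon(w)|\le C_\epsilon e^{2\epsilon y^-}(1+|x|)^{-2}.
\]
By Lemma \ref{lm:exp}, the functions $k_\epsilon$ are bounded in $H^{3p}$. Their boundary values tend to $1$ almost everywhere as $\epsilon\to0$. So $k_\epsilon\to1$ in $H^{2p}$, and $G\to F$ in $H^p$. It remains to show that $G\in X_0$.

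Define
\[
F^*(w)=\Big(\sum_{n\in\Z}(1+|n|)^{-2}|F(w+n)|^q\Big)^{1/q}.
\]
The $L^q$ means of $F^*\circ h$ over the circles $|z|=r$ are bounded, and $|F(w+n)|\le(1+|n|)^{\eta/2}F^*(w)$. Using $1+|n|\le(1+|x|)(1+|x+n|)$, we obtain
\[
|G(w+n)|\le C_\epsilon\,(1+|n|)^{-\eta/2}(1+|x+n|)^{\eta-2}\,e^{2\epsilon y^-}(1+|x|)^\eta F^*(w).
\]
Hence, for $N\ge0$,
\[
\sum_{|n|\ge N}|G(w+n)|\le C'_\epsilon\,(1+N)^{-\eta/2}\cdot e^{2\epsilon y^-}\cdot(1+|w|)^\eta\cdot F^*(w).
\]
Composed with $h$, each of the last three factors has bounded $L^{3p}$ means. This holds for the first by Lemma \ref{lm:exp}, for the second because $h\in H^{3/8}$, and for the third because $q\ge3p$. By H\"older's inequality,
\[
\Big\|\sum_{n\in J}G_n\Big\|_{H^p}\le C(1+N)^{-\eta/2}
\]
for every finite set $J\subseteq\{|n|\ge N\}$, with $C$ independent of $J$ and $N$. This is the required unconditional convergence.
\end{proof}

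\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (f). The set $X_0$ of Proposition \ref{prop:uncond} and the map $SG=G(\cdot-1)$ satisfy the hypotheses of Theorem \ref{thm:FHC}. This gives (a), (b) and (c). A periodic point is a finite sum of eigenvectors whose eigenvalues are roots of unity, so (a) implies (d). Each of (b), (c) and (d) implies that $\Rec=X$, by the remarks in Section \ref{sec:prelim}, and this is (e).

Finally assume (e). If $f$ is not univalent, or has a fixed point in $\D$, then there are distinct points $z_1,z_2\in\D$ such that $T^nF(z_1)-T^nF(z_2)\to0$ for all $F\in X$. In the second case this is because $f$ is not conjugate to a rotation, so its iterates converge to the fixed point. Then every $Q\in\Rec$ satisfies $Q(z_1)=Q(z_2)$, contrary to $\Rec=X$. So $f$ is univalent and non-elliptic, and Proposition \ref{prop:nec} gives (f).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
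If $\Omega$ is narrow below, Lemma \ref{lm:exp} provides the eigenvectors $e^{i\lambda w}$, with eigenvalues $e^{i\lambda}$, for small $\lambda>0$. So (c) implies (b). If $F$ is an eigenvector for a unimodular eigenvalue other than $1$, then $F$ is not constant, and the uniform measure on $\{e^{i\theta}F:\theta\in\R\}$ is invariant. So (b) implies (a). The support of a measure as in (a) lies in $\Rec$ and contains a non-constant function. So (a) implies (c), by Proposition \ref{prop:narrow}.
\end{proof}

\section{Rates of convergence and examples}\label{sec:rates}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Narrowness is necessary by Proposition \ref{prop:narrow}. For the converse, write the half-plane containing $\Omega$ as $\{\Im(\nu w)>-a\}$, with $|\nu|=1$ and $a>0$. The functions $e^{it\nu w}$, for $t\ge0$, are bounded on $\Omega$. We first note that
\begin{equation}\label{eq:span}
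\text{the functions } e^{it\nu w},\ t\ge0,\text{ span a dense subspace of }X .
\end{equation}
Indeed, let $\xi(w)=(a+1-i\nu w)^{-1}$. The closed span contains $1$ and, for $k\ge1$, the functions
\[
\xi^k=\frac1{(k-1)!}\int_0^\infty t^{k-1}e^{-(a+1)t}e^{it\nu w}\,dt .
\]
As $\xi(\Omega)$ is a bounded Jordan domain, the theorems of Carath\'eodory and Walsh show that the polynomials in $\xi\circ h$ are dense in the disc algebra. This proves \eqref{eq:span}.

We now verify condition (d) of Theorem \ref{thm:A}, assuming that $\Omega$ is narrow below. If $\nu$ is real, it follows at once from \eqref{eq:span}. Otherwise, consider the half-strip
\[
\Pi=\{b+t\nu:\ 0\le b\le c_0/(2p),\ t\ge0\}.
\]
By Lemma \ref{lm:exp}, the map $\lambda\mapsto e^{i\lambda w}$ is locally bounded from $\Pi$ to $H^{2p}$. So it is continuous from $\Pi$ to $X$, and holomorphic in the interior. Let $\mathcal L\in X^*$ annihilate all eigenvectors with unimodular eigenvalues. Then $\lambda\mapsto\mathcal L(e^{i\lambda w})$ vanishes on the real side of $\Pi$, and hence on all of $\Pi$. By \eqref{eq:span}, $\mathcal L=0$.
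\end{proof}

\begin{rem}
Without some hypothesis on the boundary, narrowness is not enough. Let $\Omega=\{|y|<2\}\setminus\{x\le-1,\ |y|\le1\}$ and $D=\{x<0,\ |y|<\frac32\}$. Every $s\in\mathcal S$ is bounded above on $\overline D$, and $s\le\rho\le C(1+|x|)$ on $\partial D$. The harmonic measure of $D$ decays exponentially in $|x|$. So $\Lambda(-1)<\infty$, and $C_f$ is not chaotic.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
(a) The points $n\pm i\delta(n)/2$ lie within hyperbolic distance $1$ of $n$. Narrowness therefore gives $\delta(n)\le C(1+d_n)$. Since $\delta(w)\le\delta(n)+|w-n|$, the lower bound for the hyperbolic density yields
\[
\sigma_n=d_\Omega(n,n+1)\ge\tfrac14\log\big(1+1/\delta(n)\big)\ge\frac1{4(1+\delta(n))}\ge\frac c{1+d_n}.
\]
As $d_n>0$ for $n\ge1$ and $d_n\to\infty$, the claim follows.

(b) By \cite[Corollary 1.1]{CZ}, non-tangential convergence gives constants $A,B$ with $\sum_{k<n}\sigma_k\le Ad_n+B$ for all $n$. The steps $\sigma_k$ are non-increasing, so $n\sigma_n\le Ad_n+B$. By (a), $d_n(Ad_n+B)\ge cn$.

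(c) Here $\Omega+t\subseteq\Omega$ for all $t\ge0$. Let $\delta^\pm(n)$ be the minimum of $n$ and the distance from $n$ to $\{\pm y\ge0\}\setminus\Omega$. By \cite[Theorem 1.1]{BCDMGZ}, non-tangential convergence implies that $\delta^+(n)\asymp\delta^-(n)$.

Let $w\in\Omega$ with $y=\Im w\ge1$. Let $r\ge y$ be the largest modulus of a point on the geodesic from $0$ to $w$, and put $n=4\lfloor r\rfloor\ge2r$. The domain $\Omega$ contains the half-strip $\{\zeta:\Re\zeta>r,\ 0\le\Im\zeta\le y\}$. So $\delta^+(n)\ge y$, and hence $\delta(n)\ge cy$. As $\delta\ge\delta(n)$ on $[n,n+1]$, we have $\sigma_n\le1/\delta(n)$. The hypothesis and Lemma \ref{lm:cheap} now give
\[
cy\le1/\sigma_n\le Cd_n\le4Cd_{\lfloor r\rfloor}\le4C\kappa\rho(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Let $\Omega=\{x>-1,\ |y|<R(x)\}$, where $R(x)$ is either $(1+x)^\beta$ or $\sqrt{1+x}\,\log(3+x)$. This is a Jordan domain of the sphere and lies in a half-plane. We may take $h$ to be the Riemann map with $h(0)=0$ and $h'(0)>0$, and $f=h^{-1}(h+1)$. By symmetry, the orbit of $0$ converges radially to $\tau=1$. We have $\delta(w)\le R(x)$ on $\Omega$, and $\delta(x)\ge cR(x)$ for $x\ge0$. Therefore
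\begin{equation}\label{eq:profile}
\rho(w)\ge\frac14\int_0^x\frac{dt}{R(t)}\quad(x\ge0),\qquad d_n\asymp\int_0^n\frac{dt}{R(t)} .
\end{equation}

(a) Here $d_n\asymp n^{1-\beta}$. If $\beta>\frac12$, then $\Omega$ is not narrow, by Corollary \ref{cor:rates}(b). If $\beta\le\frac12$, then $|y|\le1+(1+x)^{1-\beta}\le C(1+\rho(w))$ on $\Omega$. In both cases Theorem \ref{thm:C} applies.

(b) Take the second profile. Then $d_n\asymp\sqrt n/\log n$, so $\Omega$ is not narrow. By Theorem \ref{thm:B}, every invariant probability measure is carried by the constants. It remains to prove that $T$ is mixing on $H^2$.

We first show that the polynomials in $w$ form a dense subspace of $H^2$. Let $U$ be the $1$-neighbourhood of $\Omega$. Suppose that $F$ is holomorphic on $U$ with $|F|\le(x+4)^N$, where $N\ge2$. Cauchy's estimate and \eqref{eq:profile} give
\[
[F]_1^2\le C\int_{-1}^\infty(x+5)^{2N+1}\exp\Big(-\frac{c\sqrt{x+5}}{\log(x+5)}\Big)dx\le(CN\log N)^{4N+5}.
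\]
So $\|F\|_{H^2}\le(CN\log N)^{2N}$, by \eqref{eq:embed}. In particular, all powers of $h$ lie in $H^2$, and so $h$ lies in every $H^q$.

On $U$ we have $|w|\le C(x+4)$ and $|\Im\sqrt w|\le C\log(x+4)$. Hence, for real $t$, the entire functions $\Phi_t(w)=\cos(t\sqrt w)$ satisfy $|\partial_t^k\Phi_t|\le C^k(x+4)^{k/2+C|t|}$ on $U$. It follows that
\[
\|\partial_t^k\Phi_t\|_{H^2}\le(C_{t_0}k\log k)^k\quad(|t|\le t_0,\ k\ge2),\qquad \|\Phi_t\|_{H^2}\le e^{C(1+|t|)\log(2+|t|)} .
\]
Let $\mathcal L$ be a bounded functional on $H^2$ that annihilates the polynomials in $w$. The function $t\mapsto\mathcal L(\Phi_t)$ belongs locally to Denjoy's quasi-analytic class, and all its derivatives vanish at $0$. So it vanishes identically. For $b>0$,
\[
e^{-bw}=\frac1{\sqrt{4\pi b}}\int_\R e^{-t^2/(4b)}\Phi_t(w)\,dt ,
\]
with convergence in $H^2$. Thus $\mathcal L(e^{-bw})=0$, and $\mathcal L=0$ by \eqref{eq:span} with $\nu=i$.

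Now let $P$ be a polynomial. In the variable $z\in\D$ put
\[
\pi_n(z)=\Big(\frac{1+z}2\Big)^{\lfloor e^{d_n}\rfloor},\qquad u_n=P(h-n)\,\pi_n .
\]
We have $\|\pi_n\|_{H^4}\le Ce^{-d_n/8}$, while $\|P(h-n)\|_{H^4}$ grows polynomially in $n$. So $u_n\to0$ in $H^2$. Since $0\le1-f^n(0)\le2e^{-2d_n}$, we have $\pi_n(f^n(0))\to1$. As $|\pi_n|\le1$, the argument of Lemma \ref{lm:poly} shows that $\pi_n\circ f^n\to1$ in $H^4$. Therefore
\[
T^nu_n=P(h)\,(\pi_n\circ f^n)\to P(h)\qquad\text{in }H^2 .
\]
If $P_1$ is a polynomial in $z$ vanishing at $1$, then $P_1+u_n\to P_1$ and $T^n(P_1+u_n)\to P(h)$. Both $P_1$ and $P(h)$ range over dense sets, so $T$ is topologically mixing.
\end{proof}

\end{document}
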